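\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bd}{{\mathbb{D}}}
\newcommand{\bt}{{\mathbb{T}}}
\newcommand{\ca}{{\mathcal{A}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A Blaschke-type condition via the maximum principle]
{A Blaschke-type condition via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the Borichev--Golinskii--Kupin theorem on
zeros of analytic functions that grow exponentially near finitely many points
of the unit circle. It consists of a pointwise bound for a Blaschke factor, one
application of the maximum principle, and one integration. The same argument
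covers additional radial growth and unequal exponents.
\end{abstract}

\maketitle

\section*{Introduction}

Borichev, Golinskii and Kupin \cite{bgk} found a Blaschke-type condition for
analytic functions with non-radial growth in the unit disk, and derived from it
Lieb--Thirring-type inequalities for complex Jacobi matrices. The purpose of
this note is to simplify the proof of their condition.

The original proof uses outer functions built from harmonic measures of arcs, a
long estimate of a Blaschke factor, and a dyadic decomposition of the disk. A
second dyadic argument is needed to include radial growth. The simplest proof
we know of is that of Favorov--Golinskii \cite{fg1,fg2}, which also applies to
subharmonic functions and arbitrary closed singular sets. It combines the Riesz
representation in a subdomain with a lower bound for the Green function of that
subdomain. The lower bound, in turn, requires upper and lower estimates of
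harmonic measure. Amar \cite{am} takes another route, through Green's formula
with non-radial weights.

Our idea is to compare the Blaschke factor of a zero $\la$ with a single Poisson
kernel whose pole lies outside the disk, as far from the circle as $\la$ is from
the singular set. The comparison follows from the triangle inequality. After
that, no Green functions, harmonic measures or decompositions are needed.

Write $\ca(\bd)$ for the space of analytic functions in the unit disk $\bd$, and
$Z_f$ for the zeros of $f$, repeated according to multiplicity. Throughout,
$E=\{\z_1,\dots,\z_N\}$ consists of $N$ distinct points of the unit circle
$\bt$, and $x_+=\max\{x,0\}$. The main result is \cite[Theorem 0.1]{bgk}.

\begin{theorem}\label{t1}
Suppose that $f\in\ca(\bd)$, $|f(0)|=1$, $q\ge0$, and
$$
\log|f(z)|\le \frac{D}{\dist(z,E)^q},\qquad z\in\bd.
$$
Then for every $\ep>0$
$$
\sum_{\la\in Z_f}(1-|\la|)\dist(\la,E)^{(q-1+\ep)_+}\le C(\ep,q)\,N D.
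$$
\end{theorem}

The next statement allows radial growth and a separate exponent at each point.

\begin{theorem}\label{t2}
Suppose that $f\in\ca(\bd)$, $|f(0)|=1$, $p,q_1,\dots,q_N\ge0$, and
$$
\log|f(z)|\le \frac{K}{(1-|z|)^p\prod_{j=1}^N|z-\z_j|^{q_j}},\qquad z\in\bd.
$$
Then for every $\ep>0$
$$
\sum_{\la\in Z_f}(1-|\la|)^{p+1+\ep}\prod_{j=1}^N|\la-\z_j|^{(q_j-1+\ep)_+}
\le C(\ep,p,\{q_j\},E)\,K.
$$
If $p=0$, the exponent $p+1+\ep$ may be replaced by $1$.
\end{theorem}

This is \cite[Theorem 0.3]{bgk}. Since $\dist(z,E)\asymp\prod_j|z-\z_j|$ in
$\bd$, the case of equal $q_j$ is \cite[Theorem 0.2]{bgk}.

We obtain both theorems from one inequality. Given nonempty closed sets
$F_1,\dots,F_n\subset\bt$ and numbers $\beta_1,\dots,\beta_n\ge0$, put
\begin{equation}\label{ew}
d_j(z)=\dist(z,F_j),\qquad w(z)=\prod_{j=1}^n d_j(z)^{\beta_j},\qquad
A=(50n)^{\beta_1+\dots+\beta_n}.
\end{equation}
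The function $w$ is continuous in $\bd$, $0<w\le A$, and $w(0)=1$.
For Theorem \ref{t1} the case $n=1$ suffices.

\begin{theorem}\label{t3}
Suppose that $f\in\ca(\bd)$, $|f(0)|=1$, and $\log|f|\le H/w^\theta$ in $\bd$,
where $H\ge0$ is harmonic and $0\le\theta<1$. Then
$$
\sum_{\la\in Z_f}(1-|\la|)\,w(\la)\le\frac{4A}{1-\theta}\,H(0).
$$
\end{theorem}

Several ingredients come from earlier work. The plan of dividing $f$ by suitably
corrected Blaschke factors and applying the maximum principle away from the
singular set is that of \cite{bgk}. A Poisson kernel with an exterior pole also
occurs there, as an auxiliary function in the proof of Lemma 1.1, where the pole
is sent to the circle. From \cite{fg1,fg2} we take the integration over level
sets, the use of products of distance functions, and the splitting of the
majorant into a harmonic factor and a factor bounded away from the singular
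sets. Theorem \ref{t3} is a variant of the results of \cite{fg2}. Our
contribution is Lemma \ref{l1} and the resulting proof of Lemma \ref{l2}, which
replace the potential theory in those papers.

We use the notation
$$
b_\la(z)=\frac{z-\la}{1-\bar\la z},\qquad
P_a(z)=\re\frac{a+z}{a-z}=\frac{|a|^2-|z|^2}{|a-z|^2}.
$$
For $|a|>1$ the function $P_a$ is positive and harmonic in a neighborhood of
$\overline{\bd}$, and $P_a(0)=1$. The only tool is the maximum principle: a
subharmonic function on a bounded open set, connected or not, is nonpositive if
its upper limit at every boundary point is nonpositive.

Section \ref{s1} contains the complete proofs of the three theorems. Section
\ref{s2}, which is not needed for them, recovers the Favorov--Golinskii bound
for closed sets.

\section{Proofs of Theorems \ref{t1}--\ref{t3}}\label{s1}

\begin{lemma}\label{l1}
Let $d=\dist(\cdot,F)$, where $F\subset\bt$ is nonempty and closed. Let
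$\la\in\bd\setminus\{0\}$ and $a=(1+d(\la))\la/|\la|$. If $z\in\bd$ and
$d(\la)\ge M d(z)$ with $M\ge2$, then
$$
\log\frac1{|b_\la(z)|^2}\le\frac{25}{M}\,(1-|\la|^2)\,P_a(z).
$$
\end{lemma}

\begin{proof}
Put $s=d(\la)$. We have $1-|\la|\le s$, $\ 1-|z|\le d(z)\le s/M$, and
$|z-\la|\ge s-d(z)\ge s/2$. Hence
$$
|a-z|\le 2s+|\la-z|\le5|z-\la|,\qquad M(1-|z|^2)\le2s\le|a|^2-|z|^2.
$$
It follows that
$$
\log\frac1{|b_\la(z)|^2}\le\frac1{|b_\la(z)|^2}-1
=(1-|\la|^2)\,\frac{1-|z|^2}{|z-\la|^2}
\le\frac{25}{M}\,(1-|\la|^2)\,P_a(z).\qedhere
$$
\end{proof}

\begin{lemma}\label{l2}
Let $w$ and $A$ be as in \eqref{ew}, $0<t<1$, and $\Omega=\{z\in\bd:w(z)>t\}$.
If $f\in\ca(\bd)$, $|f(0)|=1$, and $\log|f|\le H$ in $\Omega$ for a function $H$
harmonic in $\bd$, then
$$
\sum_{\la\in Z_f,\ w(\la)>At}(1-|\la|^2)\le4H(0).
$$
\end{lemma}

\begin{proof}
Take any finitely many zeros $\la_1,\dots,\la_m$ from this sum. They are nonzero
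and lie in $\Omega$. For each such zero $\la$ put $a_j=(1+d_j(\la))\la/|\la|$ and
$$
\varphi_\la(z)=\log\frac1{|b_\la(z)|^2}-\frac{1-|\la|^2}{2n}\sum_{j=1}^nP_{a_j}(z).
$$
This function is continuous on $\overline\bd\setminus\{\la\}$, and
$\varphi_\la\le0$ on $\partial\Omega$. Indeed, on $\bt$ we have $|b_\la|=1$. At a
point $z\in\bd\cap\partial\Omega$ we have $w(\la)>At=Aw(z)$. Thus
$d_j(\la)>50n\,d_j(z)$ for some $j$, and Lemma \ref{l1} applies with $M=50n$.

Now consider
$$
v=2\log|f|-2H+\sum_{k=1}^m\varphi_{\la_k}.
$$
It is the sum of $2\log|f/(b_{\la_1}\cdots b_{\la_m})|$ and a harmonic function,
so it is subharmonic in $\bd$. Since $v\le\sum_k\varphi_{\la_k}$ in $\Omega$, its
upper limits on $\partial\Omega$ from within $\Omega$ are nonpositive. As
$0\in\Omega$, the maximum principle gives $v(0)\le0$. The inequality
$\log(1/|\la|^2)\ge1-|\la|^2$ shows that $\varphi_\la(0)\ge\frac12(1-|\la|^2)$,
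and therefore
$$
\frac12\sum_{k=1}^m(1-|\la_k|^2)\le\sum_{k=1}^m\varphi_{\la_k}(0)\le2H(0).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
On the set $\{w>t\}$ we have $\log|f|\le t^{-\theta}H$. Since $w\le A$, Lemma
\ref{l2} yields
\begin{align*}
\sum_{\la\in Z_f}(1-|\la|)\,w(\la)
&=A\int_0^1\sum_{\la\in Z_f,\ w(\la)>At}(1-|\la|)\,dt\\
&\le4AH(0)\int_0^1\frac{dt}{t^{\theta}}=\frac{4A}{1-\theta}\,H(0).\qedhere
\end{align*}
\end{proof}

It remains to choose $H$. For $0\le\alpha<1$ the inequality $|\arg(1-z)|<\pi/2$
gives the familiar harmonic majorant
\begin{equation}\label{eh}
|1-z|^{-\alpha}\le h_\alpha(z):=\frac{\re\,(1-z)^{-\alpha}}{\cos(\pi\alpha/2)},
\qquad z\in\bd.
\end{equation}
All distances are at most $2$, so we may assume $\ep\le1$ in both proofs below.

\begin{proof}[Proof of Theorem \ref{t1}]
Take $w=\dist(\cdot,E)^\beta$ with $\beta=(q-1+\ep)_+$. Since $0\le q-\beta<1$,
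we can fix $\theta\in[0,1)$ so that $\alpha=q-\theta\beta\in[0,1)$. By \eqref{eh},
$$
w(z)^\theta\log|f(z)|\le D\dist(z,E)^{-\alpha}
\le H(z):=D\sum_{j=1}^Nh_\alpha(\bar\z_jz).
$$
Here $H(0)=ND/\cos(\pi\alpha/2)$, and Theorem \ref{t3} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Put $\beta_j=(q_j-1+\ep)_+$ for $1\le j\le N$. Put $\beta_0=p+\ep$ if $p>0$, and
$\beta_0=0$ if $p=0$. The weight
$$
w(z)=(1-|z|)^{\beta_0}\prod_{j=1}^N|z-\z_j|^{\beta_j}
$$
is of the form \eqref{ew}, because $1-|z|=\dist(z,\bt)$. Fix $\theta\in[0,1)$ so
close to $1$ that $\theta\beta_0\ge p$ and $\alpha_j=q_j-\theta\beta_j\in[0,1)$
for $1\le j\le N$. If $\z_k$ is a point of $E$ nearest to $z$, then
$|z-\z_j|\ge\frac12|\z_k-\z_j|$ for $j\ne k$. Hence, with $C=C(E)$,
$$
w(z)^\theta\log|f(z)|\le K\prod_{j=1}^N|z-\z_j|^{-\alpha_j}
\le CK|z-\z_k|^{-\alpha_k}\le CK\sum_{j=1}^Nh_{\alpha_j}(\bar\z_jz).
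$$
Apply Theorem \ref{t3} with the last expression as $H$.
\end{proof}

\section{Application to closed singular sets}\label{s2}

The finiteness of $E$ was used only in the choice of $H$. With the truncated
majorant introduced in \cite{fg1}, Lemma \ref{l2} also gives the following case
of \cite[Theorem 3]{fg1}, in which there is no loss of $\ep$. Below, $m$ is
normalized Lebesgue measure on $\bt$.

\begin{theorem}\label{t4}
Let $F\subset\bt$ be nonempty and closed, $d=\dist(\cdot,F)$, and $0<\alpha<q$.
If $f\in\ca(\bd)$, $|f(0)|=1$, and $\log|f|\le Dd^{-q}$ in $\bd$ with $D>0$, then
$$
\sum_{\la\in Z_f}(1-|\la|)\,d(\la)^{q-\alpha}\le C(q,\alpha)\,D\int_\bt d^{-\alpha}\,dm.
$$
\end{theorem}

\begin{proof}
For $0<t<1$ let $U_t$ be the Poisson integral of $\max\{t,d\}^{-q}$. If $\z\in F$
and $\xi\in\bt$, then
$$
|(1+t)\z-\xi|^2=t^2+(1+t)|\z-\xi|^2\ge\max\{t,d(\xi)\}^2.
$$
The maximum principle thus gives $|(1+t)\z-z|^{-q}\le U_t(z)$ in $\bd$. If
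$d(z)>t$ and $\z\in F$ is nearest to $z$, then $|(1+t)\z-z|\le2d(z)$.
Consequently $\log|f|\le2^qDU_t$ on $\{d>t\}$. Put $\gamma=q-\alpha$. By Lemma
\ref{l2} with $w=d$ and $A=50$,
\begin{align*}
\sum_{\la\in Z_f}(1-|\la|)\Bigl(\frac{d(\la)}{50}\Bigr)^\gamma
&=\int_0^1\gamma t^{\gamma-1}\sum_{\la\in Z_f,\ d(\la)>50t}(1-|\la|)\,dt\\
&\le2^{q+2}D\int_\bt\int_0^\infty\frac{\gamma t^{\gamma-1}\,dt}{\max\{t,d\}^{q}}\,dm
=2^{q+2}D\,\frac q\alpha\int_\bt d^{-\alpha}\,dm.\qedhere
\end{align*}
\end{proof}

\end{document}
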